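\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Quasi-Hermitian groups are amenable]
{An elementary proof that quasi-Hermitian locally compact groups are amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A locally compact group $G$ is called \emph{quasi-Hermitian} when each self-adjoint function in $C_c(G)$ has real spectrum in $L^1(G)$. Samei and Wiersma proved that this happens exactly when every function in $C_c(G)$ has the same spectrum in $L^1(G)$ as in $C^*_r(G)$, and hence that such groups are amenable. We give a short proof of their theorem in full generality. Its main step is one application of the maximum modulus principle, with boundary estimates coming from the hypothesis and the Cauchy--Schwarz inequality. No interpolation theorem, intermediate Banach algebra or enveloping C$^*$-algebra is needed.
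\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group with left Haar measure $\nu$ and modular function $\Delta$. Convolution and the involution $f^*(s)=\overline{f(s^{-1})}\Delta(s^{-1})$ make $L^1(G)$ a Banach $*$-algebra, and $G$ is said to be \emph{Hermitian} when all self-adjoint elements of this algebra have real spectrum.

The question of whether Hermitian groups must be amenable goes back to the 1960s. Jenkins showed that a Hermitian discrete group has no free sub-semigroup on two generators (see \cite{Jenkins}), and Palmer answered the question for almost connected groups (see \cite{Palmer}). Palma later used capacity to bound the growth of Hermitian groups (see \cite{Palma}). The general case was settled by Samei and Wiersma, who needed real spectrum only on $C_c(G)_h=\{f\in C_c(G): f=f^*\}$.

\begin{defn}
The group $G$ is \emph{quasi-Hermitian} when $\Sp_{L^1(G)}(f)\subseteq\R$ for all $f\in C_c(G)_h$, and \emph{quasi-symmetric} when $\Sp_{L^1(G)}(f^**f)\subseteq[0,\infty)$ for all $f\in C_c(G)$.
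\end{defn}

\begin{thm}[Samei--Wiersma \cite{SW}]\label{T:intro}
The equality $\Sp_{L^1(G)}(f)=\Sp_{C^*_r(G)}(f)$ holds for all $f\in C_c(G)$ precisely when $G$ is quasi-Hermitian. In that case $G$ is amenable.
\end{thm}

\noindent The proof in \cite{SW} places a scale of Banach $*$-algebras $\mathrm{PF}^*_p(G)$ between $L^1(G)$ and $C^*_r(G)$. It compares their spectral radii by means of the Riesz--Thorin theorem, Gelfand theory and enveloping C$^*$-algebras, and then lets $p\to1$. There are extensions of the theorem to groupoids (see \cite{AO}) and, by the same method, to pairs of discrete groups (see \cite{Battseren}). Recently Omland gave an elementary proof that Hermitian discrete groups are FC-hypercentral, and so amenable (see \cite{Omland}). His argument is specific to discrete groups, and the element of non-real spectrum that it produces is an infinite sum, so it does not yield Theorem \ref{T:intro}.

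In this note we prove all of Theorem \ref{T:intro} directly. As in \cite{SW}, the real task is to show that a function $f\in C_c(G)$ with real $L^1$-spectrum has the same spectral radius in $L^1(G)$ and $C^*_r(G)$. If $r_{C^*_r(G)}(f)<1$, then the series of convolution powers $u(z)=\sum_{k\geq1}z^kf^k$ converges in $L^2(G)$ for $|z|\leq1$, and we have to show that $u(z)$ is integrable for $|z|<1$. On the unit circle $\T$ it is integrable by hypothesis, except possibly at $\pm1$. We cut $u(z)$ into annular pieces, multiply each piece by a factor vanishing at these two points, and apply the maximum modulus principle. The $L^1$-norms of the pieces then decay geometrically for each $|z|<1$ (Theorem \ref{T:radius}).

The individual devices are classical. Comparing $L^1$- and $L^2$-norms on powers of a compact set is an idea of Hulanicki (see \cite{Hul1}, \cite{Hul2}), and the fact that these powers grow at most exponentially is also used in \cite{SW}. Damping a function at the troublesome points of a contour is a Phragm\'en--Lindel\"of trick; a factor similar to ours appears in Newman's proof of the prime number theorem (see \cite{Newman}). The passage from spectral radii to spectra is due to Hulanicki and Barnes, and we include a proof (Lemma \ref{L:HB}). Apart from basic facts about convolution and spectra, the only result we quote is the Hulanicki--Reiter criterion for amenability.

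\section{Spectra in group algebras}

\subsection{Notation and basic facts}

Let $\fA=\C\delta_e+L^1(G)$, a closed $*$-subalgebra of the measure algebra of $G$. From now on we write $1$ for $\delta_e$ and $ab$ for $a*b$. The left regular representation $\lambda(a)\xi=a*\xi$ is an injective unital $*$-homomorphism $\lambda:\fA\to B(L^2(G))$, and $C^*_r(G)$ is the norm closure of $\lambda(L^1(G))$. For $f\in L^1(G)$, the set $\Sp_{L^1(G)}(f)$ is the spectrum of $f$ in $\fA$, and $\Sp_{C^*_r(G)}(f)$ is the spectrum of the operator $\lambda(f)$. The corresponding spectral radii are $r_{L^1(G)}(f)$ and $r_{C^*_r(G)}(f)$. As $\lambda$ is a unital homomorphism,
\begin{equation}\label{Eq:inclusion}
\Sp_{C^*_r(G)}(f)\subseteq\Sp_{L^1(G)}(f).
\end{equation}
As $\lambda$ is injective,
\begin{equation}\label{Eq:one-sided}
\text{if $\lambda(a)$ is invertible, any one-sided inverse of $a$ in $\fA$ is two-sided.}
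\end{equation}
Recall also that if $G$ is not discrete, then $C^*_r(G)$ has no unit, so none of its elements is an invertible operator.

\subsection{From spectral radii to spectra}

\begin{lem}[Hulanicki \cite{Hul2}, Barnes \cite{Barnes}]\label{L:HB}
Suppose $r_{L^1(G)}(g)=r_{C^*_r(G)}(g)$ for all $g\in C_c(G)_h$. Then $\Sp_{L^1(G)}(f)=\Sp_{C^*_r(G)}(f)$ for all $f\in C_c(G)$.
\end{lem}

\begin{proof}
Let $a=\alpha1-f$ with $\alpha\in\C$, and suppose $\lambda(a)$ is invertible. By \eqref{Eq:inclusion} and \eqref{Eq:one-sided}, it is enough to find a left inverse of $a$ in $\fA$. We may assume $1-a\in C_c(G)$: this is automatic if $G$ is discrete, and otherwise $\alpha\neq0$ and we divide by $\alpha$. Then $1-a^*a\in C_c(G)$ as well.

The operator $\lambda(a^*a)$ is positive and invertible, so $\|\lambda(1-\varepsilon a^*a)\|<1$ for some $\varepsilon>0$. For large $n$, the function
$$g=(1-a^*a)(1-\varepsilon a^*a)^n\in C_c(G)_h$$
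therefore satisfies $r_{L^1(G)}(g)=r_{C^*_r(G)}(g)\leq\|\lambda(g)\|<1$, and so $1-g$ is invertible in $\fA$. But $1-g\in\fA a$, since it is a polynomial in $a^*a$ without constant term. Thus $a$ has a left inverse.
\end{proof}

\section{Real spectrum and the maximum modulus principle}

The maximum modulus principle holds for holomorphic functions with values in a Banach space, as one sees by composing with linear functionals of norm one. We use it in this form.

\begin{thm}\label{T:radius}
If $f\in C_c(G)$ and $\Sp_{L^1(G)}(f)\subseteq\R$, then $r_{L^1(G)}(f)=r_{C^*_r(G)}(f)$.
\end{thm}

\begin{proof}
By \eqref{Eq:inclusion} and scaling, it suffices to assume $r_{C^*_r(G)}(f)<1$ and prove $r_{L^1(G)}(f)\leq1$. So we fix $w\in\C$ with $0<|w|<1$ and show that $1-wf$ is invertible in $\fA$.

Since $\|f^k\|_2\leq\|\lambda(f)^{k-1}\|\,\|f\|_2$, the $L^2(G)$-valued power series
$$u(z)=\sum_{k\geq1}z^kf^k$$
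has radius of convergence greater than $1$. It satisfies
\begin{equation}\label{Eq:resolvent}
\lambda(1-zf)\,u(z)=zf\qquad(|z|\leq1).
\end{equation}

Put
$$\varphi(z)=\frac{1-z^2}{2z^N},$$
with $N\geq1$ so large that $|\varphi(w)|>1$. Note that $|\varphi|\leq1$ on $\T$ and $\varphi(\pm1)=0$.

Let $K$ be a compact neighbourhood of $e$ containing the supports of $f,f^2,\dots,f^N$, and set $A_0=K$ and $A_n=K^{n+1}\setminus K^n$ for $n\geq1$. By compactness, $K^2\subseteq EK$ for some finite set $E$, say with $m$ elements. By induction $K^{n+1}\subseteq E^nK$, so $\nu(A_n)\leq m^n\nu(K)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Eq:CS}
\int_{A_n}|\xi|\,d\nu\leq m^{n/2}\,\nu(K)^{1/2}\,\|\xi\|_2\qquad(\xi\in L^2(G)).
\end{equation}

For $n\geq0$, consider the $L^1(A_n)$-valued function
$$F_n(z)=\varphi(z)^n\,u(z)|_{A_n}.$$
If $1\leq k\leq Nn$, then $f^k$ is supported in $K^n$ and so vanishes on $A_n$. Thus the series for $u(z)|_{A_n}$ is divisible by $z^{Nn}$, which cancels the pole of $\varphi^n$. Hence $F_n$ is holomorphic on a neighbourhood of the closed unit disc. We bound it at points $z\in\T$, independently of $n$.

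\begin{itemize}
\item[(a)] If $|\varphi(z)|\leq m^{-1/2}$, then \eqref{Eq:CS} gives $\|F_n(z)\|_1\leq\nu(K)^{1/2}\|u(z)\|_2$.
\item[(b)] If $|\varphi(z)|\geq m^{-1/2}$, then $z\neq\pm1$, so $1/z\notin\R$ and $1-zf$ is invertible in $\fA$. Now \eqref{Eq:resolvent} gives $u(z)=z(1-zf)^{-1}f$, and hence $\|F_n(z)\|_1\leq\|(1-zf)^{-1}f\|_1$.
\end{itemize}

\noindent Each of these bounds is a continuous function of $z$ on a compact subset of $\T$. So there is a constant $C$ with $\|F_n(z)\|_1\leq C$ for all $z\in\T$ and all $n$. The maximum modulus principle yields $\|F_n(w)\|_1\leq C$, that is,
$$\int_{A_n}|u(w)|\,d\nu\leq C\,|\varphi(w)|^{-n}\qquad(n\geq0).$$
The right-hand side is summable, and $u(w)$ vanishes off $\bigcup_nA_n$ because every $f^k$ does. Therefore $u(w)\in L^1(G)$, and \eqref{Eq:resolvent} becomes the identity $(1-wf)(1+u(w))=1$ in $\fA$. Since $\lambda(1-wf)$ is invertible, so is $1-wf$ by \eqref{Eq:one-sided}.
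\end{proof}

\section{Quasi-Hermitian groups and amenability}

We can now prove Theorem \ref{T:intro}, including the further equivalent conditions given in \cite{SW}.

\begin{thm}\label{T:main}
For any locally compact group $G$, each of these conditions implies the others.\\
$(i)$ $G$ is quasi-symmetric;\\
$(ii)$ $G$ is quasi-Hermitian;\\
$(iii)$ $r_{L^1(G)}(f)=r_{C^*_r(G)}(f)$ whenever $f\in C_c(G)_h$;\\
$(iv)$ $\Sp_{L^1(G)}(f)=\Sp_{C^*_r(G)}(f)$ whenever $f\in C_c(G)$.
\end{thm}

\begin{proof}
Assume $(i)$. If $f\in C_c(G)_h$ and $\alpha\in\Sp_{L^1(G)}(f)$, then $\alpha^2\in\Sp_{L^1(G)}(f^*f)\subseteq[0,\infty)$, so $\alpha$ is real. This gives $(ii)$. Theorem \ref{T:radius} shows $(ii)\Longrightarrow(iii)$, and Lemma \ref{L:HB} shows $(iii)\Longrightarrow(iv)$. Finally, $(iv)\Longrightarrow(i)$ because $\lambda(f^*f)$ is a positive operator.
\end{proof}

The Hulanicki--Reiter theorem states that $G$ is amenable if and only if its trivial representation is weakly contained in $\lambda$, that is, if and only if
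\begin{equation}\label{Eq:HR}
\Big|\int_Gf\,d\nu\Big|\leq\|\lambda(f)\|
\end{equation}
for all $f\in L^1(G)$ (see \cite[Theorems F.4.4 and G.3.2]{BHV}).

\begin{cor}
If $G$ is quasi-Hermitian, and in particular if $G$ is Hermitian, then $G$ is amenable.
\end{cor}

\begin{proof}
Total mass is a character of $\fA$. So for $f\in C_c(G)$ the number $\int_Gf\,d\nu$ lies in $\Sp_{L^1(G)}(f)$, which equals $\Sp_{C^*_r(G)}(f)$ by Theorem \ref{T:main}. Hence \eqref{Eq:HR} holds on $C_c(G)$, and by density on $L^1(G)$.
\end{proof}

We close with a by-product of the method that applies to every locally compact group.

\begin{rem}
Let $f\in C_c(G)$ be arbitrary. Then each circle $|z|=s$ with $r_{C^*_r(G)}(f)<s<r_{L^1(G)}(f)$ contains infinitely many points of $\Sp_{L^1(G)}(f)$. Indeed, scale so that $s=1$, and suppose that $1-zf$ is invertible in $\fA$ for all $z\in\T$ outside a finite set $Z\subseteq\T$. The proof of Theorem \ref{T:radius}, with $Z$ in place of $\{\pm1\}$ and
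$$\varphi(z)=z^{-N}\prod_{\zeta\in Z}\frac{z-\zeta}{2},$$
then gives $r_{L^1(G)}(f)\leq1$, a contradiction.
\end{rem}

\end{document}
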